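# A sharp integral test for the Sobolev removability of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p<\infty$, and let $\omega$ be a modulus of continuity such that $\omega(r)/r^{p/(2p-1)}$ is monotone near $0$. We prove that all graphs with modulus $\omega$ are removable for continuous $W^{1,p}$ functions if and only if
$$\int_0\frac{r^{p-1}}{\omega(r)^{2p-1}}\,\frac{\log\log(1/r)}{\log\log\log(1/r)}\,dr=\infty .$$
This refines Tecu's threshold for the Hölder exponent to a necessary and sufficient condition on the modulus.

## 1. Introduction

A compact set $K\subset\mathbb R^2$ is *$W^{1,p}$-removable* if every continuous function on $\mathbb R^2$ that lies in $W^{1,p}(\mathbb R^2\setminus K)$ lies in $W^{1,p}(\mathbb R^2)$. It is *conformally removable* if every homeomorphism of the plane that is conformal off $K$ is conformal.

A *modulus* is an increasing homeomorphism $\omega$ of $[0,\infty)$. An *$\omega$-graph* is the graph of a function $f:[0,1]\to\mathbb R$ with $|f(x)-f(x')|\le\omega(|x-x'|)$. Throughout,
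$$1<p<\infty,\qquad \alpha=\frac p{2p-1}\in(\tfrac12,1).$$

### Known results

Kaufman [K1, K2] constructed conformally non-removable graphs with any Hölder exponent below $1/2$. Using the criterion of Jones and Smirnov [JS], Tecu [T] proved that all $\omega$-graphs are $W^{1,p}$-removable if
$$\int_0\big(t/\omega^{-1}(t)\big)^{p/(p-1)}\,dt<\infty. \tag{1}$$
This covers Hölder exponents above $\alpha$. He also constructed non-removable graphs for every exponent below $\alpha$. Doherty and Miller [DM] adapted that construction to the Brownian graph.

Liu [L] recently constructed conformally non-removable graphs for every exponent below $2/3$. Liu also reports that a separate note proves removability at the critical exponent $\alpha$. I have not seen that note, and I claim no novelty for the case $\omega(r)=r^\alpha$.

Finally, Ntalampekos [N, Theorem 1.5] showed that a compact planar set is conformally removable if and only if it is $W^{1,2}$-removable. His proof relies on a result announced by OpenAI [O, Theorem 5.1].

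These results determine the critical power. They do not decide any of the moduli $r^\alpha\log^a(1/r)$ with $a>0$.

### New results

Write $L_1=\log(1/r)$, $L_2=\log L_1$ and $L_3=\log L_2$.

**Theorem 1.** *Let $\omega$ be a modulus such that $\omega(r)/r^\alpha$ is monotone near $0$. Then every $\omega$-graph is $W^{1,p}$-removable if and only if*
$$\int_0\frac{r^{p-1}}{\omega(r)^{2p-1}}\,\frac{L_2}{L_3}\,dr=\infty. \tag{2}$$

Both directions go beyond the results above. For example:

- If $\omega=r^\alpha L_1^a$ near $0$, all $\omega$-graphs are removable exactly when $a\le 1/(2p-1)$.
- If $\omega=r^\alpha(L_1L_2^2)^{1/(2p-1)}L_3^a$ near $0$, all $\omega$-graphs are removable exactly when $a\le0$.

**Corollary 2.** *Let $\omega(r)/r^{2/3}$ be monotone near $0$. If $\int_0 r\,\omega(r)^{-3}L_2L_3^{-1}\,dr=\infty$, then every $\omega$-graph is conformally removable. Granting [N, Theorem 1.5], the converse also holds.*

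This is Theorem 1 with $p=2$, together with the standard fact that $W^{1,2}$-removability implies conformal removability [JS]. In particular, every graph with modulus $r^{2/3}L_1^{1/3}L_2^{2/3}$ is conformally removable. The converse in Corollary 2 is the only place where [N] or [O] is used.

Without the monotonicity assumption we prove a sufficient condition.

**Proposition 3.** *Let $\omega$ be any modulus with $\int_0(\omega^{-1}(t)/t^2)^p\,dt=\infty$. Then every $\omega$-graph is $W^{1,p}$-removable.*

Condition (1) implies this hypothesis, by Hölder's inequality applied to $\int_0dt/t=\infty$.

### Reductions and outline

Vertical dilations preserve removability. So we may multiply $\omega$ by a constant or modify it away from $0$. If $\omega(r)/r^\alpha$ is nondecreasing near $0$, then (2) holds, and Theorem 1 follows from the case $\omega=r^\alpha$.

In proving Theorem 1 we therefore assume that $\omega(r)/r^\alpha$ is nonincreasing on $(0,1]$ and that $\omega(1)=1$. Put
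$$H_n=2^{\alpha n}\omega(2^{-n}),\qquad e_n=H_n^{1-2p}.$$
Then $H_n\ge1$ is nondecreasing and $e_n$ is nonincreasing. Condition (2) fails exactly when
$$\sum_{n\ge3}e_n\frac{\log n}{\log\log n}<\infty. \tag{3}$$
Sections 2–4 show that the existence of a non-removable $\omega$-graph implies (3). Section 5 proves the converse.

Informally, the weight in (3) arises as follows. An exceptional function must spend energy about $e_n$ at scale $2^{-n}$. Near a local maximum of $f$, this cost recurs on about $\log n$ finer scales. If $f$ has local maxima only at every $G$-th scale, its values concentrate, which costs a factor $2^{cG}$. The minimum over $G$ of $(\log n+2^{cG})/G$ has order $\log n/\log\log n$.

Positive constants $c,C$ may depend on $p$ and $\omega$. In Sections 2 and 4 they may also depend on the fixed function $u$.

## 2. The defect of an exceptional function

In this section $\omega$ is any modulus. Let $\Gamma$, the graph of $f$, be a non-removable $\omega$-graph. Extend $f$ continuously by constants to $\mathbb R$. Let $u$ be continuous and in $W^{1,p}(\mathbb R^2\setminus\Gamma)$, but not in $W^{1,p}(\mathbb R^2)$. Its derivatives $u_x,u_y$ off $\Gamma$ belong to $L^p(\mathbb R^2)$, since $\Gamma$ has zero area.

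A vertical line meets $\Gamma$ at most once. Hence $u$ is absolutely continuous on almost every vertical line, and $u_y$ is its distributional $y$-derivative on $\mathbb R^2$. It follows that
$$\mu(\eta)=-\iint(u\eta_x+u_x\eta)$$
is nonzero for some test function $\eta$. After multiplying $u$ by a suitable test function, we may assume that $u$ has compact support and $\iint u_x=-1$.

For $I=[a,b]$, define
$$v(x,y)=u(x,y)-\int_{-\infty}^xu_x(s,y)\,ds,\qquad \phi_I=v(b,\cdot)-v(a,\cdot),\qquad m(I)=\int\phi_I\,dy .$$
Absolute continuity on horizontal segments off $\Gamma$ gives the following facts:

- $\phi_I=0$ almost everywhere outside $f(I)$.
- $v(x,\cdot)=0$ for $x\le0$, and $v(x,\cdot)=v(1,\cdot)$ for $x\ge1$.
- $m$ is additive over adjacent intervals, and $m([0,1])=1$.

Put $A_t(x)=\int_{|y-f(x)|\le2t}|\nabla u(x,y)|\,dy$. Hölder's inequality and Hardy's inequality in $y$ give
$$\|A_t\|_1\le C\|A_t\|_p\le Ct^{1-1/p},\qquad \int_0^\infty t^{-p}\|A_t\|_p^p\,dt<\infty. \tag{4}$$

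**Lemma 4.** *If $t\ge\omega(r)$, then*
$$\Big(\int\|\phi_{[x,x+r]}\|_1^p\,dx\Big)^{1/p}\le(2t+r)\|A_t\|_p .$$

*Proof.* Let $I=[x,x+r]$ and $y_0=\min_If$. Then $\phi_I$ vanishes almost everywhere outside $[y_0,y_0+t]$. On that interval, $\phi_I(y)=\phi_I(y)-\phi_I(y+t)$ almost everywhere. Insert the definition of $\phi_I$ on the right and integrate in $y$. For almost every $x$ this gives
$$\|\phi_I\|_1\le tA_t(x)+tA_t(x+r)+\int_IA_t .$$
Now take $L^p$ norms in $x$. ∎

*Proof of Proposition 3.* Suppose that a non-removable $\omega$-graph exists. We have $\int m([x,x+r])\,dx=r$, and for $r\le1$ the integrand is supported in $[-1,1]$. Lemma 4 with $r=\omega^{-1}(t)$ gives $r\le C(2t+r)\|A_t\|_p$. Since $\|A_t\|_p\to0$, we obtain $\omega^{-1}(t)\le Ct\|A_t\|_p$ for small $t$. By (4), $\int_0(\omega^{-1}(t)/t^2)^p\,dt<\infty$. ∎

## 3. Test functions adapted to a graph

Call a function *admissible* if it is a finite sum of products $\theta(x)\psi(y)$, where $\theta$ is Lipschitz with compact support and $\psi\in C_c^\infty(\mathbb R)$.

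**Lemma 5.** *Let $J$ be a sufficiently large even integer. Let $F:[0,1]\to[-1,1]$ be continuous, with*
$$|F(x)-F(x')|\le\max(|x-x'|,2^{-J})^\alpha .$$
*Then there are numbers $b_1,\dots,b_J\ge0$ and admissible functions $X_1,\dots,X_J$, supported in $[0,1]\times[-5,5]$, such that*
$$|\partial_xX_j|\le4,\qquad |\partial_yX_j|+|\nabla\partial_yX_j|\le C4^J, \tag{5}$$
$$\int_0^1\partial_yX_j(x,F(x))\,dx\ge b_j2^{-(1-\alpha)j},\qquad \iint|\partial_xX_j|\le Cb_j2^{-\alpha j}, \tag{6}$$
$$\sum_jb_j\ge cJ^2/\log J. \tag{7}$$
*The constants, and the lower bound on $J$, depend only on $\alpha$.*

*Proof.* Put $\rho=2^{-J/2}$. Let $q$ be the least power of $2$ with $q^{1-\alpha}\ge J^2$, and let $L=\lfloor J/(4\log_2q)\rfloor$. Then $L\asymp J/\log J$ and $q^{-2L}\ge\rho$.

Let $d(x)$ be the largest $d\in[0,\min(x,1-x)]$ such that $F\le F(x)$ on $[x-d,x+d]$. This function is upper semicontinuous. Choose a point maximizing $d$ on the compact set $\{d\ge\rho\}$, delete its open $\rho$-neighbourhood, and repeat until nothing remains. We obtain a finite, possibly empty, $\rho$-separated set $\mathcal T$ such that
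$$d(x)\ge\rho\ \Longrightarrow\ \text{some }z\in\mathcal T\text{ has }|z-x|<\rho\text{ and }d(z)\ge d(x). \tag{8}$$
Let $S=\sum_{z\in\mathcal T}d(z)$. For indices $j$ not mentioned below, take $X_j=0$ and $b_j=0$.

**Case 1: $S\ge L/100$.** Fix $\Psi\in C_c^\infty((-3,1))$ with $0\le\Psi\le1$, with $\Psi'\ge0$ on $(-\infty,0]$, and with $\Psi'\ge1/4$ on $[-2,0]$. For $J/2<j\le J$, put $r=2^{-j}$ and $s=r^\alpha$. Define
$$\theta_l(x)=\max\{(d(z)-|x-z|)_+:z\in\mathcal T,\ (l-1)s<F(z)\le ls\},$$
$$X_j(x,y)=\sum_{l\in\mathbb Z}\theta_l(x)\Psi(y/s-l),$$
where an empty maximum is $0$. Then (5) holds, and $\iint|\partial_xX_j|\le8sS$.

If $\theta_l(x)>0$, then $F(x)\le ls$. So every term of $\partial_yX_j(x,F(x))$ is nonnegative.

Let $z\in\mathcal T$ with $(l-1)s<F(z)\le ls$, and let $|x-z|<r$. Since $r\le\rho/2$, we have $\theta_l(x)\ge d(z)/2$ and $F(x)/s-l\in[-2,0]$. Hence $\partial_yX_j(x,F(x))\ge d(z)/(8s)$. The intervals $(z-r,z+r)$ are disjoint, so the first integral in (6) is at least $Sr/(4s)$.

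Thus (6) holds with $b_j=S/4$ for $J/2$ values of $j$, and (7) follows.

**Case 2: $S<L/100$.** For each $d>0$,
$$\sum_{i\ge0:\ q^{-2i-2}\le d}\min(d,q^{-2i})\le3d .$$
So there is $R=q^{-2i}$, with $0\le i<L$, such that
$$\sum_{z\in\mathcal T:\ d(z)\ge R/q^2}\min(d(z),R)\le 3/100 .$$
For each $z$ in this sum, remove from $[0,1]$ the open interval with centre $z$ and radius $2\min(d(z),R)$. The remaining set $E$ has measure at least $7/8$.

Put $\delta=(R/q^2)^\alpha$, so that $\delta\le R^\alpha/q$. We claim that
$$F(x)\le\max(F(x_1),F(x_2))+\delta\quad\text{if }x_1,x_2\in E\text{ and }x_1\le x\le x_2\le x_1+R. \tag{9}$$
Suppose not, and let $x_0$ maximize $F$ on $[x_1,x_2]$. Then $d_0=\min(x_0-x_1,x_2-x_0)$ exceeds $R/q^2\ge\rho$, and $d(x_0)\ge d_0$. Take $z$ from (8), applied to $x_0$. One of $x_1,x_2$ is at distance less than $2d_0\le2\min(d(z),R)$ from $z$. That point was removed, a contradiction.

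Let $K$ be a dyadic interval of length $R$. For $x\in E\cap K$, let $F_-(x)$ and $F_+(x)$ be the infima of $F$ over $E\cap K\cap[0,x]$ and $E\cap K\cap[x,1]$. Both functions are monotone, with oscillation at most $R^\alpha$. By (9), $0\le F-\max(F_-,F_+)\le\delta$ on $E\cap K$. Summing over the $q$ dyadic intervals $P\subset K$ of length $r=R/q$ gives
$$\sum_{P\subset K}\operatorname{osc}_{E\cap P}F\le2R^\alpha+q\delta\le3R^\alpha .$$

Write $r=2^{-j}$, and put $s=r^\alpha$ and $w=12R^\alpha/q$. Then $1\le j\le J/2$, $w\ge2^{-J}$ and $s/w\ge J^2/12$. Call a dyadic interval $P\subset[0,1]$ of length $r$ *good* if $|E\cap P|\ge r/2$ and $\operatorname{osc}_{E\cap P}F\le w$. Each condition fails for at most a quarter of the intervals. So there are at least $1/(2r)$ good intervals.

For good $P$, put $y_P=\inf_{E\cap P}F$. Then $F\le y_P+s$ on $P$. Choose a smooth $\psi_P:\mathbb R\to[0,1]$, supported in $[y_P-s,y_P+3s]$ and nondecreasing on $(-\infty,y_P+s]$, with
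$$\psi_P'\ge\frac1{2w}\ \text{ on }[y_P,y_P+w],\qquad |\psi_P'|\le \frac Cw,\qquad|\psi_P''|\le \frac C{w^2}.$$
Let $X_j=\sum_{P\text{ good}}\operatorname{dist}(x,\mathbb R\setminus P)\,\psi_P(y)$. Then (5) holds, and $\iint|\partial_xX_j|\le4s$.

The function $\partial_yX_j$ is nonnegative on the graph of $F$. Also $\int_{E\cap P}\operatorname{dist}(x,\mathbb R\setminus P)\,dx\ge r^2/16$ for good $P$. So the first integral in (6) is at least $r/(64w)$. Thus (6) and (7) hold with $b_j=s/(64w)\ge J^2/768$. ∎

## 4. Non-removability implies (3)

We return to the function $u$ of Section 2. Put $T(\lambda)=\iint(|u_y|-\lambda)_+$. Then
$$\int_0^\infty\lambda^{p-2}T(\lambda)\,d\lambda=\frac{\|u_y\|_p^p}{p(p-1)}<\infty .$$
Let $\beta=2\alpha-1>0$. We shall prove that for every large $N$ with $e_{8N}\ge N^{-5/4}$,
$$\int_{2^{\beta N/2}}^{2^{2\beta N}}\lambda^{p-2}T(\lambda)\,d\lambda\ \ge\ c\,Ne_{8N}\frac{\log N}{\log\log N}. \tag{10}$$

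This suffices. As $N$ runs through the powers of $2$, the intervals of integration have bounded overlap. So the right side of (10) is summable over those $N$ with $e_{8N}\ge N^{-5/4}$. It is plainly summable over the other powers of $2$. Since $e_n$ is nonincreasing, (3) follows by condensation.

Fix such an $N$. Put $H=H_{8N}$, $r_n=2^{-n}$ and $t_n=Hr_n^\alpha$. Then
$$1\le H\le H^{2p-1}\le N^{5/4},\qquad |f(x)-f(x')|\le H\max(|x-x'|,2^{-8N})^\alpha .$$

### Step 1: $m$ is almost linear at most scales

For $n\le8N$, Lemma 4 gives
$$r_n^{-p}\int\|\phi_{[x,x+r_n]}\|_1^p\,dx\le CH^{2p-1}\,t_n^{1-p}\|A_{t_n}\|_p^p .$$
Since $A_t$ increases with $t$, (4) gives $\sum_nt_n^{1-p}\|A_{t_n}\|_p^p\le C$. Hence the left side is at most $CN^{1/4}$ for some $n=\nu\in(4N,8N]$.

Let $\mathcal D_n$ be the family of dyadic intervals of length $r_n$, translated by a number $x_0\in[0,1)$. By averaging, we can choose $x_0$ so that
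$$\sum_{I\in\mathcal D_\nu}r_\nu^{1-p}\|\phi_I\|_1^p\le CN^{1/4}. \tag{11}$$
Let $D_n$ equal $m(I)/|I|$ on each $I\in\mathcal D_n$. These functions vanish outside $[x_0-1,x_0+1]$, form a martingale on that interval, and have integral $1$. Put
$$\delta_n=\|D_{n+1}-D_n\|_1\quad(0\le n<\nu),\qquad \delta_\nu=\sum_{I\in\mathcal D_\nu}\|\phi_I\|_1 .$$
By (11), $\|D_\nu\|_p+\delta_\nu\le CN^{1/4}$. The Paley–Burkholder square function inequality [B] states that
$$\Big\|\Big(\sum_{n<\nu}|D_{n+1}-D_n|^2\Big)^{1/2}\Big\|_p\le C\|D_\nu\|_p .$$
With Cauchy–Schwarz, it gives $\sum_{n\le\nu}\delta_n\le CN^{3/4}$. So the numbers
$$\varepsilon_k=\sum_{n=k}^\nu2^{-\alpha(n-k)}\delta_n$$
satisfy $\sum_k\varepsilon_k\le CN^{3/4}$.

Let $J$ be the largest even integer with $8^J\le N^{1/8}$. Call $k$ *regular* if it is a multiple of $J$ in $[N,2N-J]$ and $\varepsilon_k\le N^{-1/8}$. The last condition fails for at most $CN^{7/8}$ integers. So at least $N/(2J)$ integers are regular.

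### Step 2: approximating the defect

Let $k$ be regular and $\eta$ admissible. Put $[\eta]=r_k\|\eta_x\|_\infty+t_k\|\eta_y\|_\infty$ and $\eta^*(x)=\eta(x,f(x))$. We claim that
$$\Big|\mu(\eta)-\int D_k\eta^*\Big|\le CN^{-1/8}[\eta]. \tag{12}$$

If $k\le n\le\nu$ and $I\in\mathcal D_n$, the oscillation of $\eta$ on $I\times f(I)$ is at most $2^{-\alpha(n-k)}[\eta]$. Since $D_{n+1}-D_n$ has mean zero on each such $I$,
$$\Big|\int(D_\nu-D_k)\eta^*\Big|\le\sum_{k\le n<\nu}2^{-\alpha(n-k)}\delta_n[\eta].$$

Next, $\mu(\eta)=-\iint v\eta_x$. Let $\bar v(x,y)=v(a,y)$ when $a\le x<b$ and $[a,b]\in\mathcal D_\nu$. Summation by parts gives
$$-\iint\bar v\eta_x=\sum_{I=[a,b]\in\mathcal D_\nu}\int\phi_I(y)\eta(b,y)\,dy .$$
Since $\phi_I$ is supported in $f(I)$, this differs from $\int D_\nu\eta^*$ by at most $2^{-\alpha(\nu-k)}\delta_\nu[\eta]$.

Finally, for $x\in I=[a,b]\in\mathcal D_\nu$ we have $\|\phi_{[a,x]}\|_1\le2\|u\|_\infty t_\nu+\iint_{I\times\mathbb R}|u_x|$. Hence $\iint|v-\bar v|\le Ct_\nu$.

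The left side of (12) is therefore at most $(\varepsilon_k+Ct_\nu/r_k)[\eta]$. Since $t_\nu/r_k\le H2^{-2\beta N}$, the claim follows.

### Step 3: the energy estimate

Let $k$ be regular, and let $\mathcal B=\{I\in\mathcal D_k:|m(I)|\ge r_k/4\}$. The function $D_k$ has integral $1$ and is supported in an interval of length $2$. Hence $\sum_{I\in\mathcal B}|m(I)|\ge1/2$.

For $I=[a_I,a_I+r_k]\in\mathcal B$, apply Lemma 5 to $F(x)=(f(a_I+r_kx)-f(a_I))/t_k$. Denote the results by $X_{I,j}$ and $b_{I,j}$. Put $B_j=\sum_{I\in\mathcal B}|m(I)|b_{I,j}$. By (7),
$$\sum_{j=1}^JB_j\ge cJ^2/\log J. \tag{13}$$

Fix $j$, put $n=k+j$, and define
$$X(x,y)=r_k\sum_{I\in\mathcal B}\operatorname{sgn}(m(I))\,X_{I,j}\Big(\frac{x-a_I}{r_k},\frac{y-f(a_I)}{t_k}\Big).$$
By (5) and (6),
$$|X_x|\le4,\qquad \iint|X_x|\le C_1t_nB_j,\qquad \int D_k\,(X_y)^*\ge B_j\frac{r_n}{t_n},$$
$$\|X_y\|_\infty+[X_y]\le C4^J\frac{r_k}{t_k}\le CN^{1/8}\frac{r_n}{t_n}.$$
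Here $C_1\ge1$ depends only on $p$.

The function $X$ is supported in $\{|y-f(x)|\le6t_k\}$, and $\|A_{3t_k}\|_1\le N^{-1/8}$ by (4). So $|\iint u_xX_y|\le Cr_n/t_n$. Integration by parts in $y$ gives $\mu(X_y)=\iint(u_yX_x-u_xX_y)$. Applying (12) to $\eta=X_y$, we get, for every $\lambda>0$,
$$(B_j-C)\frac{r_n}{t_n}\le\iint u_yX_x\le4T(\lambda)+C_1\lambda t_nB_j .$$

Put $\lambda_n=r_n/(2C_1t_n^2)=2^{\beta n}/(2C_1H^2)$. For $\lambda\le\lambda_n$ we obtain $4T(\lambda)\ge(B_j/2-C)r_n/t_n$. Since $\lambda_n^{p-1}r_n/t_n$ is a constant multiple of $e_{8N}$,
$$\int_{\lambda_{n-1}}^{\lambda_n}\lambda^{p-2}T(\lambda)\,d\lambda\ge e_{8N}(cB_j-C).$$
Sum over $j$ using (13), and then over the regular $k$. The intervals $[\lambda_{n-1},\lambda_n]$ that occur do not overlap, and for large $N$ they lie in $[2^{\beta N/2},2^{2\beta N}]$. The total is at least $ce_{8N}NJ/\log J$. Since $J\asymp\log N$, this proves (10). ∎

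## 5. Condition (3) gives a non-removable graph

We redistribute mass along horizontal lines by partitions of unity, as in Tecu's construction [T], which follows Kaufman [K1]. To avoid losing a constant factor at each generation, we use infinite zigzags without gaps and adapt their local size to the mass they carry.

The notation of Sections 2–4 is no longer in force. Put $\gamma=1-1/p$, so that $1+\gamma=1/\alpha$. Write $[h]_\gamma$ for the $\gamma$-Hölder seminorm of $h$, and put $d_Y(y)=\operatorname{dist}(y,\mathbb R\setminus Y)$.

### 5.1. A partition of unity along a zigzag

For an integer $M\ge4$ and $k\in\mathbb Z$, put
$$Z_{2k}=(k,k+M),\qquad Z_{2k+1}=(k+1,k+M).$$
Orient the even intervals upwards and the odd intervals downwards. Each interval then starts where the previous one ends. The lower and upper endpoints of $Z_j$ are both nondecreasing in $j$.

**Lemma 6.** *Let $0<\epsilon<1/2$. There are Lipschitz functions $w_j\ge0$, positive exactly on $Z_j$, with $\sum_jw_j=1$ and*
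$$[w_j]_\gamma\le CM^{-1-\gamma},\qquad w_j\ge cM^{-1-\gamma}d_{Z_j}^\gamma\ \text{ where }d_{Z_j}\ge\epsilon. \tag{14}$$
*The partial sums $V_j=\sum_{l<j}w_l$ satisfy*
$$\int|V_j'|^p\le CM^{1-2p}\big(M^p+\log(1/\epsilon)\big). \tag{15}$$
*The constants depend only on $p$.*

*Proof.* For $K\in\{M-1,M-2\}$, put $d=d_{(0,K)}$. Let $\sigma_K=d^\gamma+\max(d,\epsilon)^{\gamma-1}$ on $(0,K)$, and let $\sigma_K=0$ elsewhere. Then $\int\sigma_K\asymp M^{1+\gamma}$. Put $\varrho_K=\sigma_K/\int\sigma_K$ and
$$w_{2k}(z)=\frac12\int_{z-k-1}^{z-k}\varrho_{M-1},\qquad w_{2k+1}(z)=\frac12\int_{z-k-2}^{z-k-1}\varrho_{M-2}.$$
These functions are Lipschitz, are positive on the required intervals, and sum to $1$.

By telescoping, $-2V_j'$ is a translate of $\varrho_{M-1}$ plus a translate of $\varrho_{M-2}$. Since $p\gamma=p-1$, we have $\int\sigma_K^p\le C(M^p+\log(1/\epsilon))$. This gives (15).

The first term of $\sigma_K$ has Hölder seminorm at most $1$. The second has integral at most $Ct^\gamma$ over any interval of length $t$. This gives the first bound in (14).

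For the second bound, by symmetry it suffices to show that $\int_{z-1}^z\sigma_K\ge z^\gamma/2$ when $\epsilon\le z\le(K+1)/2$. If $z\le2$, the second term of $\sigma_K$ is at least $z^{\gamma-1}$ on $((z-1)_+,z)$, an interval of length at least $z/2$. If $z>2$, the first term is at least $(z/2)^\gamma$ on $(z-1,z)$. ∎

Note that (14) implies $w_j\le C/M$. Also $V_j=1$ below $Z_j$ and $V_j=0$ above $Z_j$.

### 5.2. Parameters

We shall choose a large constant $\Lambda\ge9$ and then a large integer $G$, both depending only on $p$. Put
$$G_i=G+\lfloor p^{-1}\log_2\log(i+3)\rfloor,\qquad M_i=2^{G_i},\qquad \epsilon_i=(i+3)^{-2}.$$
Let $n_0=0$ and $n_i=G_1+\dots+G_i$. Let $\kappa_0=1$ and $\kappa_i=\max(\kappa_{i-1}/2,\ e_{n_i}^{1/p})$. Then (3) implies
$$\sum_i\kappa_i^p\big(M_i^p+\log(1/\epsilon_i)\big)<\infty. \tag{16}$$

Indeed, the bracket is $O(\log(i+3))$, and $\kappa_i^p\le\sum_{l\le i}2^{-p(i-l)}e_{n_l}$. So it suffices to bound $\sum_le_{n_l}\log(l+3)$. For large $l$, we use $G_l\ge c\log\log l$ and $n_{l-1}\ge l-1$ to get
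$$e_{n_l}\log(l+3)\le\frac{\log(l+3)}{G_l}\sum_{n_{l-1}<n\le n_l}e_n\le C\sum_{n_{l-1}<n\le n_l}e_n\frac{\log n}{\log\log n}.$$
This is summable by (3).

### 5.3. Cells

A *cell of generation $i$* is a pair $Q=(Y,h)$. Here $Y$ is an oriented bounded open interval, and $h:\mathbb R\to[0,\infty)$ is positive exactly on $Y$ and satisfies
$$[h]_\gamma\le\Lambda\kappa_i,\qquad h\ge\Lambda^{-1}\kappa_id_Y^\gamma\ \text{ where }d_Y\ge\epsilon_i|Y|. \tag{17}$$
The *root*, of generation $0$, has $Y=(0,1)$, oriented upwards, and $h=d_Y$.

We now define the children of a cell $Q=(Y,h)$ of generation $i$. Write $M,\epsilon,\kappa$ for $M_{i+1},\epsilon_{i+1},\kappa_{i+1}$, and take $w_j$ from Lemma 6. On $Y$ put
$$\ell=\big(h/(M\kappa)\big)^{1/\gamma}.$$
Since $\kappa_i\le2\kappa$ and $\gamma<1$, for large $G$ we have $\ell\le(2\Lambda/M)^{1/\gamma}d_Y\le d_Y/(2M)$. So there is an orientation-preserving $C^1$ diffeomorphism $z:Y\to\mathbb R$ with $|z'|=M/\ell$. The *children* of $Q$ are $Q_j=(Y_j,h_j)$, $j\in\mathbb Z$, where
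$$Y_j=z^{-1}(Z_j),\qquad h_j=h\cdot(w_j\circ z).$$
The interval $Y_j$ inherits its orientation from $Z_j$, and $\sum_jh_j=h$.

We check that the children are cells. If $|y'-y|\le2\ell(y)$, then (17) gives $|h(y')-h(y)|\le4\Lambda h(y)/M$. For large $G$ it follows that $1/2\le\ell(y')/\ell(y)\le2$. Thus $z$ varies by at least $M$ on each half of $[y-2\ell(y),y+2\ell(y)]$.

If $y\in Y_j$, this interval therefore contains $Y_j$, and $\ell(y)/4\le|Y_j|\le2\ell(y)$. Consequently, on $\overline{Y_j}$,
$$|Y_j|\le \frac{d_Y}M,\qquad h\asymp M\kappa|Y_j|^\gamma,\qquad \frac M{4|Y_j|}\le|z'|\le\frac{2M}{|Y_j|}. \tag{18}$$
The constants here and in the next two estimates do not depend on $\Lambda$ or $G$. By (14) and (18),
$$[h_j]_\gamma\le[h]_\gamma\sup w_j+\sup_{Y_j}h\cdot[w_j]_\gamma\sup_{Y_j}|z'|^\gamma\le C(1+\Lambda/M)\kappa .$$
Where $d_{Y_j}\ge\epsilon|Y_j|$, we have $d_{Z_j}\circ z\ge Md_{Y_j}/(4|Y_j|)\ge\epsilon$, and hence
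$$h_j\ge c\kappa d_{Y_j}^\gamma .$$
Choose $\Lambda\ge\max(9,2C,1/c)$. Then choose $G$ large enough for the requirements above, and also so that $2^G\ge16\Lambda^2$. Each $Q_j$ is now a cell of generation $i+1$.

From now on, "cell" means the root or one of its descendants, and we write $Q=(Y_Q,h_Q)$. By (18), $|Y_Q|\le2^{-n_i}$ in generation $i$.

To the child $Q_j$ we attach the function
$$g_{Q_j}=h\cdot\big(|(V_j\circ z)'|+|(w_j\circ z)'|\big),$$
which vanishes almost everywhere outside $Y_j$. Since $w_j=V_{j+1}-V_j$, (15) and (18) give
$$\int g_{Q_j}^p\le C(M\kappa|Y_j|^\gamma)^p\Big(\frac M{|Y_j|}\Big)^{p-1}M^{1-2p}\Big(M^p+\log\frac1\epsilon\Big)=C\kappa^p\Big(M^p+\log\frac1\epsilon\Big). \tag{19}$$
To the root we attach $g=\mathbf 1_{(0,1)}$.

### 5.4. Horizontal intervals

For $Q=(Y,h)$ of generation $i$, put $\tilde h_Q=\max(h,\Lambda^{-1}\kappa_id_Y^\gamma)$. By (17),
$$\Lambda^{-1}\kappa_id_Y^\gamma\le\tilde h_Q\le\Lambda\kappa_id_Y^\gamma,\qquad \int\tilde h_Q\le(1+C\epsilon_i)\int h .$$

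We assign a closed interval $I_Q$ to each cell, starting with $[0,1]$ for the root. Given $I_Q$, put $\tau_Q=|I_Q|/\int\tilde h_Q$. Tile the interior of $I_Q$ by intervals $I_{Q_j}$, in increasing order of $j$, with
$$|I_{Q_j}|=\tau_Q\int\tilde h_Q\cdot(w_j\circ z). \tag{20}$$
Then $|I_{Q_j}|\ge\tau_Q\int h_j$, so $\tau_{Q_j}\ge\tau_Q/(1+C\epsilon_{i+1})$. Since $\sum\epsilon_i<\infty$, every cell of generation $i$ satisfies
$$\tau_Q\ge c,\qquad |I_Q|\ge c\kappa_i|Y_Q|^{1/\alpha}, \tag{21}$$
with $c$ independent of $i$.

The intervals $Y_j$ containing a given point $y$ lie within distance $|Y|/M$ of $y$. Since $\int d_Y^\gamma\ge|Y|^{1+\gamma}/4$, (20) gives
$$\sum_{j:\ y\in Y_j}|I_{Q_j}|\le\frac{8\Lambda^2}M|I_Q|\le\frac12|I_Q|. \tag{22}$$

Call the endpoints of the intervals $I_Q$ *nodes*. There are countably many. Every other point of $[0,1]$ is interior to exactly one interval of each generation.

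### 5.5. The function $f$ and its modulus

Let $f_0(x)=x$. For $Q$ of generation $i\ge1$, let $f_i$ map $I_Q$ affinely onto $\overline{Y_Q}$, respecting the orientation. At the remaining points let $f_i=f_{i-1}$.

For $Q$ of generation $i$, the difference $f_{i+1}-f_i$ is continuous on $I_Q$, vanishes at its endpoints, and is bounded there by $|Y_Q|\le2^{-n_i}$. By (21), in each generation only finitely many $|Y_Q|$ exceed a given positive number. So the $f_i$ are continuous and converge uniformly to a function $f$. This function maps $I_Q$ into $\overline{Y_Q}$, and endpoints to the corresponding endpoints.

**Lemma 7.** $|f(x)-f(x')|\le C\omega(|x-x'|)$ *for all* $x,x'\in[0,1]$.

*Proof.* The *marked points* of a cell $Q$ are the endpoints of $I_Q$ and of the intervals of its children. They form a closed set.

*(a) Two marked points.* Let $x<x'$ be marked points of a cell $Q$ of generation $i$. Put $r=x'-x$ and $\Delta=|f(x)-f(x')|$. We claim that $r\ge c\kappa_i\Delta^{1/\alpha}$. By continuity, we may assume that $[x,x']=I_{Q_j}\cup\dots\cup I_{Q_l}$.

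If $|Y_j|$ or $|Y_l|$ is at least $\Delta/4$, the claim follows from (21). Otherwise $Y_j$ and $Y_l$ are separated by an interval $U$ of length at least $\Delta/2$. The endpoints of $Z_n$ are monotone in $n$, so $\sum_{n=j}^lw_n\circ z=1$ on $U$. By (20) and (21),
$$r\ge c\int_U\tilde h_Q\ge c\kappa_i\Delta^{1+\gamma}.$$
This proves the claim.

Since $\kappa_i^{-\alpha}\le H_{n_i}$, we get $\Delta\le CH_{n_i}r^\alpha$. If $r\le2^{-n_i}$, this is at most $C\omega(r)$. If $r>2^{-n_i}$, then $\Delta\le|Y_Q|\le r\le\omega(r)$.

*(b) An endpoint and an interior point.* Let $x_0$ be an endpoint of $I_Q$, and let $x\in I_{Q_j}$. Let $x_1$ be the endpoint of $I_{Q_j}$ nearer to $x_0$. By (18),
$$|f(x)-f(x_1)|\le|Y_j|\le d_{Y_Q}(f(x_1))\le|f(x_1)-f(x_0)| .$$
So (a) gives $|f(x)-f(x_0)|\le C\omega(|x-x_0|)$.

*(c) The general case.* Let $x<x'$ with $f(x)\ne f(x')$. There is a cell $Q$ of maximal generation with $[x,x']\subset I_Q$. The interval $[x,x']$ contains marked points of $Q$. Let $x_1$ and $x_2$ be the first and last of them. Apply (a) to $x_1,x_2$. Each of the pairs $x,x_1$ and $x_2,x'$ either consists of equal points or is covered by (b), applied to a child of $Q$. ∎

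### 5.6. The exceptional function

Let $\Gamma$ be the graph of $f$, and let $R_Q=(\operatorname{int}I_Q)\times Y_Q$. In generation $i$, the rectangle $R_Q$ lies within distance $2^{-n_i}$ of $\Gamma$.

Put $P_{\rm root}=0$ and $P_{Q_j}=P_Q+\sum_{l<j}h_{Q_l}$. Let $u_0(x,y)=\min(x_+,1)h_{\rm root}(y)$. For $Q$ of generation $i\ge1$, with $I_Q=[a,b]$, put
$$u_i(x,y)=P_Q(y)+\frac{x-a}{b-a}h_Q(y)\qquad(x\in I_Q).$$
Elsewhere let $u_i=u_{i-1}$.

Let $Q$ have generation $i$. The sums $\sum_{l<j}h_{Q_l}$ converge uniformly to $0$ as $j\to-\infty$ and to $h_Q$ as $j\to\infty$. So on $I_Q\times\mathbb R$, the difference $u_{i+1}-u_i$ is continuous, vanishes outside $R_Q$, and is bounded by $\Lambda|Y_Q|^\gamma$. As before, the $u_i$ are continuous and converge uniformly to a function $u$. It satisfies
$$u(x,\cdot)=0\quad(x\le0),\qquad u(x,\cdot)=h_{\rm root}\quad(x\ge1). \tag{23}$$

**The horizontal derivative.** A closed square disjoint from $\Gamma$ misses all $R_Q$ of large generation. So $u=u_i$ on it for large $i$. On each horizontal segment of the square, $u_i$ is continuous and is locally constant except at countably many points. It takes countably many values there, so it is constant. Thus $u_x=0$ off $\Gamma$.

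**The vertical derivative.** Let $x\in[0,1]$ not be a node. Let $Q^0,Q^1,\dots$ be the cells whose intervals contain $x$. Let $v^l$ and $w^l$ be the functions $V_j\circ z$ and $w_j\circ z$ used in passing from $Q^{l-1}$ to $Q^l$, extended by constants to Lipschitz functions on $\mathbb R$. For some $\theta\in[0,1]$,
$$u_i(x,\cdot)=h_{Q^0}\Big(v^1+w^1\big(v^2+\dots+w^{i-1}(v^i+w^i\theta)\big)\Big).$$
Each bracket takes values in $[0,1]$, because $v^l,w^l\ge0$ and $v^l+w^l\le1$. Also $h_{Q^l}=h_{Q^0}w^1\cdots w^l$. The product rule gives $|\partial_yu_i|\le\sum_{l\le i}g_{Q^l}$. Hence $u(x,\cdot)$ is locally Lipschitz off $f(x)$, and $|u_y|\le\sum_lg_{Q^l}$.

Let $\nu(x,y)$ be the number of rectangles $R_Q$ containing $(x,y)$. It is finite off $\Gamma$. Since $\sum_{k\ge1}k^{-p/(p-1)}<\infty$, Hölder's inequality gives, almost everywhere,
$$|u_y(x,y)|^p\le C\sum_{l<\nu(x,y)}(\nu(x,y)-l)^p\,g_{Q^l}(y)^p .$$
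Let $Q$ have generation $l$, and let $y\in Y_Q$. Iterating (22) gives
$$|\{x\in I_Q:\nu(x,y)>l+k\}|\le2^{-k}|I_Q| .$$
Hence $\int_{I_Q}(\nu(x,y)-l)^p\,dx\le C|I_Q|$. The intervals of each generation have total length $1$. Integrating first in $x$, and then using (19) and (16), we obtain
$$\iint_{[0,1]\times\mathbb R}|u_y|^p\le C\sum_Q|I_Q|\int g_Q^p\le C\sum_i\kappa_i^p\big(M_i^p+\log(1/\epsilon_i)\big)<\infty .$$

**Conclusion.** Take $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[-1,2]$. The function $\chi(x)u(x,y)$ is continuous and has compact support. Off $\Gamma$ it is locally absolutely continuous on almost every horizontal and vertical line, with derivatives in $L^p$. So it lies in $W^{1,p}(\mathbb R^2\setminus\Gamma)$.

Its $x$-derivative vanishes almost everywhere on $(-1,2)\times\mathbb R$. If it belonged to $W^{1,p}(\mathbb R^2)$, it would be independent of $x$ on that strip, contradicting (23). So $\Gamma$ is not removable. By Lemma 7, a vertical dilate of $\Gamma$ is an $\omega$-graph. This completes the proof of Theorem 1. ∎

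## 6. Higher dimensions

**Corollary 8.** *For every $d\ge2$, Theorem 1 holds, with the same integral, for graphs in $\mathbb R^d$ of functions $[0,1]^{d-1}\to\mathbb R$ with modulus $\omega$.*

*Proof.* Suppose that (2) holds. Let $u$ be continuous and in $W^{1,p}$ off such a graph. A plane parallel to the $x_i$- and $x_d$-axes meets the graph in an $\omega$-graph or not at all. By Fubini's theorem and Theorem 1, $u$ is in $W^{1,p}$ on almost every such plane. So $u$ is absolutely continuous on almost every line parallel to a coordinate axis, and $u\in W^{1,p}(\mathbb R^d)$.

If (2) fails, take a non-removable planar $\omega$-graph, given by a function $f$, with exceptional function $u$. Then $u(x_1,x_d)\zeta(x_2,\dots,x_{d-1})$ is exceptional for the graph of $f(x_1)$, for any nonzero $\zeta\in C_c^\infty((0,1)^{d-2})$. ∎

## References

[B] D. L. Burkholder, *Martingale transforms*, Ann. Math. Statist. 37 (1966), 1494–1504.

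[DM] C. Doherty and J. Miller, *On the Sobolev removability of the graph of one-dimensional Brownian motion*, arXiv:2312.07270.

[JS] P. W. Jones and S. K. Smirnov, *Removability theorems for Sobolev functions and quasiconformal maps*, Ark. Mat. 38 (2000), 263–279.

[K1] R. Kaufman, *Fourier–Stieltjes coefficients and continuation of functions*, Ann. Acad. Sci. Fenn. Ser. A I Math. 9 (1984), 27–31.

[K2] R. Kaufman, *Plane curves and removable sets*, Pacific J. Math. 125 (1986), 409–413.

[L] H. Liu, *Conformal non-removability of the Brownian graph*, arXiv:2610.00798.

[N] D. Ntalampekos, *CNED sets and Sobolev removability*, arXiv:2612.05424.

[O] OpenAI, *Removable boundaries and rigidity of circle domains*, preprint, 2026, github.com/openai/math.

[T] N. Tecu, *Removability of Hölder graphs for continuous Sobolev functions*, arXiv:1006.2152.
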